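\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}

\title{Lifetime of a superradiant Mott insulator in a self-generated cavity lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosons in a pumped optical cavity are known to form a Mott insulator in a lattice made of the light they scatter. This light also leaks out, heats the atoms and exerts non-conservative forces, so ground state theory cannot tell whether the insulator lasts. We consider the single-band Dicke-Hubbard model in which the dispersive shift, the tunneling and the collision energy all depend on the quantized field. Under explicit conditions, which admit any integer filling and any cavity decay rate, we prove that the superradiant Mott insulator survives for a time at least proportional to the atom number. The proof constructs a local Lyapunov function for the full master equation, without eliminating the cavity.
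\end{abstract}

\maketitle

The Dicke model describes many atoms coupled to one mode of light. At strong coupling it has a superradiant phase, in which the mode is macroscopically occupied \cite{Dic,Hep}. Its realization with condensates in optical cavities \cite{Bau,Rit} is an open system, kept away from equilibrium by a pump laser and by photon loss.

The Bose-Hubbard model describes tunneling and collisions of bosons on a lattice. At integer filling and weak tunneling its ground state is a Mott insulator \cite{Fis,Gre,FFU}. If the lattice is produced by a cavity field, the Hubbard parameters become dynamical variables \cite{Mas,Lar}. Klinder \emph{et al.}\ \cite{Kli} observed a self-organized Mott insulator (SMI) in this situation, at fillings up to 22 and with light and atoms evolving on comparable time scales. Their calculation integrated out the light and was limited to 18 sites with four atoms each.

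Here we prove that the SMI is a long-lived state of the open system itself. We keep the quantized cavity field, its noise and its nonlinear action on the Hubbard parameters. Starting from the self-consistent Mott state, the occupation of every single-particle orbital at time $t$ is at most $C(1+\kappa t)$, where $\kappa$ is the field decay rate and $C$ does not depend on the size of the system. Meanwhile the photon number stays extensive. A Bragg peak therefore cannot form, and the light cannot be lost, before a time proportional to the atom number.

The set-up is as follows ($\hbar=1$). The $N_a=nM$ atoms occupy the wells of one self-organized chequerboard, with integer filling $n\ge1$. We take the wells to form a periodic hypercubic lattice of side at least 3, with $M$ sites and coordination number $z$. Let
\begin{equation*}
\hat w=\frac1{2M}\sum_i n_i(n_i-1),\quad
\hat k=\frac1M\sum_{i,l}\mathsf A_{il}\,b_i^\dagger b_l ,
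\end{equation*}
where $\mathsf A$ is the adjacency matrix, so that $\|\hat k\|\le zn$. The cavity mode is $a=\sqrt{M/2}\,(\hat x+i\hat p)$, with $[\hat x,\hat p]=i/M$. We write $\Op$ for the Weyl quantization of functions of $\xi=(x,p)$. The dynamics is
\begin{align}
\dot\rho&=-i[H,\rho]+\kappa\,(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a),\label{me}\\
H&=M\,\Op\big[h_0(\xi)+U(\xi)\,\hat w-J(\xi)\,\hat k\big],\nonumber
\end{align}
with $\kappa>0$ and $h_0=-\delta_c|\xi|^2/2+n\epsilon(\xi)$. Here $\delta_c$ is the pump-cavity detuning. The on-site energy $\epsilon$ contains the scattering of the pump and the dispersive shift, including their dependence on the localization of the atoms. Models with such field-dependent coefficients go back to Refs.~\cite{Mas,Lar}.

We allow any real smooth functions $\epsilon,U,J$ that are independent of $M$ and bounded with all derivatives, with $\inf U>0$. Boundedness only restricts the behavior at large fields. It makes Eq.~(\ref{me}) a bounded perturbation of a damped oscillator for each $M$. The atomic part of the Hamiltonian is $U\hat G(j)$, where
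\begin{equation*}
j=J/U,\qquad \hat G(j)=\hat w-j\hat k .
\end{equation*}
We denote the lowest eigenvalue of $\hat G(j)$ by $g(j)$. For $j>0$ it is simple, and $k_0(j)=-g'(j)$ is the ground state value of $\hat k$.

This scenario has mostly been studied by placing the atoms in the ground state of a self-consistent classical field \cite{Lar,Li,Bak}. The quantitative simulation of the experiment by Lin \emph{et al.}\ \cite{Lin} is of this kind. Bezvershenko \emph{et al.}\ \cite{Bez} pointed out that this choice of state is arbitrary. For linear coupling, and assuming that the atoms thermalize, they found perturbatively that field fluctuations heat the atoms on a time scale proportional to $M$; see also Ref.~\cite{Tol}. Rigorous justifications of cavity mean-field theory \cite{Mor,Car} hold at fixed time as the system grows. Estimates of the Gronwall type, on which such results rest, reach only times of order $\ln M$. Nor is stability automatic, since a dynamical dispersive shift can produce limit cycles even at red detuning \cite{Gao,May}.

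Our conditions refer to the classical motion of the field when $\hat w$ and $\hat k$ are frozen to numbers $w$ and $k$. Put $X[A]=(\partial_pA,-\partial_xA)$ and $G=w-jk$. Then
\begin{align}
\dot\xi&=X[h_0+wU-kJ]-\kappa\xi=Y-kUX[j],\label{frozen}\\
Y(\xi,G)&=X[h_0]+G\,X[U]-\kappa\xi .\nonumber
\end{align}
On functions of $(\xi,G)$, the gradient $\nabla$ acts on $\xi$ at fixed $G$. Define
\begin{equation*}
v=Y\cdot\nabla j,\qquad m=-X[j]\cdot\nabla v .
\end{equation*}
Since $X[j]\cdot\nabla j=0$, we have $dj/dt=v$ for every $k$. Where $v=0$ and $\nabla j\neq0$, there is a unique number $K$ with $Y=KUX[j]$. It is the value of $k$ that holds the field at rest.

Let $\mathsf H$ be the Hessian of $h_0+wU-kJ$ at such a rest point. Differentiating $v=\dot\xi\cdot\nabla j$ along $X[j]$ gives $m=X[j]\cdot\mathsf HX[j]$. Thus $m>0$ is the nonlinear form of red detuning. We make two assumptions.

(A) On a neighborhood of a rectangle $[j_-,j_+]\times[G_-,G_+]$ with $j_->0$, there is a smooth family of fields $\xi_0(j,G)$ with $j(\xi_0)=j$, at which $v=0$ and $m>0$. We write $K(j,G)$ for the corresponding $K$.

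(B) On $[j_-,j_+]$ we have $G_-\le g(j)\le G_+$. The imbalance $S(j)=K(j,g(j))-k_0(j)$ satisfies $S\le-\delta$ within a distance $\delta$ of $j_-$, and $S\ge\delta$ within a distance $\delta$ of $j_+$. The rectangle and $\delta>0$ are independent of $M$.

Condition (B) says that the static force on the field is restoring at both ends of the interval. Below we verify both conditions for deep lattices.

To describe the state $\rho(t)$, imagine a heterodyne measurement of the field with outcome $\xi$, followed by a measurement of $\hat G(j(\xi))$ with outcome $G$. Let $\mu_t$ be the joint distribution. It is supported on the \emph{physical} points, those with $G\ge g(j(\xi))$. Throughout, $C$ and $c$ denote positive constants independent of $M$, $t$ and the initial state.

\medskip
\noindent\textbf{Theorem 1.} \emph{Assume} (A) \emph{and} (B). \emph{There are a set $\mathcal W$ close to the surface $\xi=\xi_0(j,G)$, on which $j_-<j<j_+$, and a function $f(\xi,G)$ such that $\sigma(t)=\int(1-f)\,d\mu_t$ lies in $[0,1]$ and obeys}
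\begin{gather}
\sigma(t)\le\sigma(0)+C\,\frac{1+\kappa t}{M},\label{main}\\
\mu_t(\mathcal W^c)\le\sigma(t),\quad
\int_{\mathcal W}\big[G-g(j)+v^2\big]d\mu_t\le C\sigma(t).\label{control}
\end{gather}
\emph{There is a self-consistent point $j_*$, with $S(j_*)=0$, $G_*=g(j_*)$ and $\xi_*=\xi_0(j_*,G_*)$, such that $\sigma(0)$ is at most $C$ times the mean initial distance of $(\xi,G)$ from $(\xi_*,G_*)$. For the product of the coherent state at $\xi_*$ and the ground state of $\hat G(j_*)$, one has $\sigma(0)\le C/M$.}
\medskip

The proof has three steps. We construct a classical Lyapunov function, cut it off, and show that it survives quantization up to an error $1/M$. The first step uses the idea of a storage function from control theory \cite{Wil}. For linear coupling the result is simply the atomic energy plus the energy of a damped oscillator. The point is that such a function exists for arbitrary $\epsilon$, $U$ and $J$.

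Along the flow (\ref{frozen}) we have $\dot G=-kv$, so any function $F(\xi,G)$ obeys
\begin{equation}
\dot F=Y\cdot\nabla F-k\,ZF,\quad Z=UX[j]\cdot\nabla+v\,\partial_G .\label{Z}
\end{equation}
We have no control over the many-body dynamics of $k$. We therefore seek $F$ with $ZF=0$ and $Y\cdot\nabla F\le0$.

The Jacobian $\partial(j,v)/\partial(x,p)$ equals $m$. Hence $(j,v,G)$ are coordinates on a thin tube around the surface in (A). In this tube $Zj=0$, $ZG=v$ and $Zv=-Um+O(v)$, so the integral curves of $Z$ cross $v=0$ transversally. Let $\Gamma(\xi,G)$ be the value of $G$ at the crossing. Then $Z\Gamma=0$, and integrating $dG/dv=v/Zv$ gives
\begin{equation}
\Gamma=G+\nu v^2,\qquad \nu\big|_{v=0}=\frac1{2Um}>0,\label{Gamma}
\end{equation}
with $\nu$ smooth. Thus $(j,v,\Gamma)$ are coordinates too, and $Y\cdot\nabla\Gamma=vP(j,v,\Gamma)$ for a smooth function $P$.

To find $P$, fix a point $(j_0,G_0)$ of the surface and take $k=K(j_0,G_0)$ and $w=G_0+j_0k$. The planar flow (\ref{frozen}) has an equilibrium there. It is a Hamiltonian flow plus $-\kappa\xi$, so its linearization has trace $-2\kappa$ and determinant $D=\kappa^2+\det\mathsf H$. In the coordinates $(j,v)$ this means
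\begin{equation*}
dj/dt=v,\qquad \dot v=-2\kappa v-D(j-j_0)+O_2 ,
\end{equation*}
where $O_2$ is of second order in $(j-j_0,v)$. Equation~(\ref{Z}) gives $\dot\Gamma=vP$, while Eq.~(\ref{Gamma}) gives $\dot\Gamma=v(-k+2\nu\dot v+v\dot\nu)$. In this plane, therefore,
\begin{equation}
P=-k-\frac{2\kappa v+D(j-j_0)}{Um}+O_2 .\label{P}
\end{equation}
At $j=j_0$ we have $\Gamma=G_0+O(v^2)$. Since $(j_0,G_0)$ was arbitrary, $P=-K$ and $\partial_vP=-2\kappa/(Um)$ on the whole surface. By compactness, in a thin enough tube,
\begin{equation}
v\,\big[P(j,v,\Gamma)+K(j,\Gamma)\big]\le-cv^2 .\label{friction}
\end{equation}
Setting $v=0$ in Eq.~(\ref{P}) also gives, for later use,
\begin{equation}
\partial_jK-K\partial_GK=\frac{D}{Um}.\label{slope}
\end{equation}

Now extend $K$ from a neighborhood of the rectangle to a smooth function of compact support. Let $F_0(j,G)$ solve
\begin{equation*}
\partial_jF_0=K\,\partial_GF_0,\qquad F_0(j_-,G)=G .
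\end{equation*}
This function is constant along the curves $dG/dj=-K$, and $\partial_GF_0\ge c$. Put $F=F_0(j,\Gamma)$. Then $ZF=0$, and by Eq.~(\ref{friction})
\begin{equation}
Y\cdot\nabla F=(\partial_GF_0)\,v\,(K+P)\le0 .\label{lyap}
\end{equation}

The second step is the cutoff. The function $\Phi(j)=F_0(j,g(j))$ has derivative $\Phi'=(\partial_GF_0)\,S$. By (B), its minimum $\Phi_*$ on $[j_-,j_+]$ is attained at an interior point $j_*$, where $S=0$. Moreover $\Phi-\Phi_*\ge c\delta^2$ within $\delta/2$ of either end. At physical points of the tube with $j_-\le j\le j_+$, Eq.~(\ref{Gamma}) gives
\begin{equation}
E\equiv F-\Phi_*\ge c\,\big[G-g(j)+v^2\big]+\Phi(j)-\Phi_* .\label{coercive}
\end{equation}
Let $\mathcal W$ consist of those of these points at which $E\le b$. For small fixed $b>0$, Eq.~(\ref{coercive}) confines $\mathcal W$ to an $M$-independent compact subset of the open tube with $j_-<j<j_+$. Choose a smooth cutoff $\eta$, compactly supported in that open set and equal to 1 near the compact subset. Choose a smooth nonincreasing $\varphi$ with $\varphi(E)=1-E/b$ for $E\le b/2$ and $\varphi(E)=0$ for $E\ge b$.

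Set $f=\eta\,\varphi(E)$. All its derivatives are bounded uniformly in $M$. Near a physical point, $f$ either equals $\varphi(E)$ or vanishes identically. Hence
\begin{equation}
Zf=0,\quad Y\cdot\nabla f\ge0\quad\text{at all physical points.}\label{fprop}
\end{equation}
At physical points $0\le f\le1$. There $f=0$ outside $\mathcal W$, and $1-f\ge E/(2b)$ on $\mathcal W$. This proves Eq.~(\ref{control}).

For the third step we use standard facts of the Weyl calculus \cite{Zwo,Teu}. Let $A$ be a scalar symbol and $B$ an operator-valued one, both bounded with all derivatives. Then, in operator norm,
\begin{gather}
\Op[A]\,\Op[B]=\Op\Big[AB-\frac{i}{2M}X[A]\cdot\nabla B\Big]+O(M^{-2}),\nonumber\\
\Op[B]=Q[B]+O(M^{-1}).\label{weyl}
\end{gather}
The opposite order of the factors reverses the sign of the gradient term, and for quadratic $A$ the resulting commutator formula is exact. The coherent state quantization $Q[B]=\frac M{2\pi}\int|\xi\rangle\langle\xi|\otimes B(\xi)\,d^2\xi$ preserves positivity and the identity. The errors depend on finitely many derivative bounds of the symbols, and not on the dimension of the space on which $B$ acts.

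For a smooth compactly supported $\psi(\xi,G)$, write $[\psi]$ for the matrix symbol $\psi(\xi,\hat G(j(\xi)))$. By Duhamel's formula, the $\ell$th derivative of $e^{is\hat G(j)}$ with respect to $j$ has norm at most $(|s|zn)^\ell$. A Fourier transformation in $G$ then shows that $[\psi]$ and its derivatives are bounded uniformly in $M$. The same holds for $\hat w[\psi]=[G\psi]+j\hat k[\psi]$ and for $[\psi]\hat w$.

We also need a chain rule. With $A\circ B=(AB+BA)/2$, it reads
\begin{equation}
\nabla[\psi]=[\nabla\psi]-(\nabla j)\;\hat k\circ[\partial_G\psi]+O(M^{-1}),\label{chain}
\end{equation}
uniformly in $\xi$. To prove it, start from
\begin{equation*}
\hat w\hat k-\hat k\hat w=M^{-2}\sum_{i,l}\mathsf A_{il}\,b_i^\dagger(n_i-n_l)b_l .
\end{equation*}
The Cauchy-Schwarz inequality bounds $|\langle b_i^\dagger n_ib_l\rangle|$ and $|\langle b_i^\dagger n_lb_l\rangle|$ by $\langle n_i^2+n_l^2\rangle$. Hence $\pm i(\hat w\hat k-\hat k\hat w)\le4z(2\hat w+n)/M$.

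Let $R=(\hat G+c_0)^{-1}$ with $c_0=1+zn\sup|j|$, so that $R^{-1}\ge\hat w+1$. It follows that $R$ commutes with $\hat k$ up to $O(1/M)$ in norm, and hence also with $\partial_jR=R\hat kR$. Duhamel's formula gives
\begin{equation*}
\partial_je^{isR}=is\,e^{isR}R^2\hat k+O\big((|s|+s^2)/M\big).
\end{equation*}
On the spectrum of $\hat G$, the function $\psi$ is a smooth compactly supported function of $(G+c_0)^{-1}$. Fourier transforming in that variable and taking the Hermitian part yields Eq.~(\ref{chain}).

Now apply the adjoint generator $\mathcal L^\dagger$ of Eq.~(\ref{me}) to $\Op[f]$, the Weyl quantization of the symbol $[f]$. The term of order $M$ vanishes, because $[f]$ commutes with $h_0+U\hat G$ at each $\xi$. The dissipator acts on Weyl symbols exactly as $-\kappa\xi\cdot\nabla+(\kappa/2M)\nabla^2$. Using $\hat w=\hat G+j\hat k$ and $X[J]=jX[U]+UX[j]$, we obtain $\mathcal L^\dagger\Op[f]=\Op[B]+O(1/M)$ with
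\begin{align*}
B={}&(X[h_0]-\kappa\xi)\cdot\nabla[f]+X[U]\cdot\big(\hat G\circ\nabla[f]\big)\\
&-U\,X[j]\cdot\big(\hat k\circ\nabla[f]\big).
\end{align*}
This symbol has uniformly bounded derivatives. In its second term we use the exact identity $\hat G\circ\nabla[f]=\nabla[Gf]+(\nabla j)\,\hat k\circ[f]$. Applying Eq.~(\ref{chain}) to $f$ and to $Gf$ then gives
\begin{equation*}
B=[Y\cdot\nabla f]-\hat k\circ[Zf]+O(M^{-1}).
\end{equation*}
The spectrum of $\hat G$ consists of physical points. By Eq.~(\ref{fprop}) the first term is therefore nonnegative and the second is zero. Equation~(\ref{weyl}) now gives the operator inequality
\begin{equation}
\mathcal L^\dagger\Op[f]\ge-C/M .
\end{equation}
Integrate it in time and replace $\Op$ by $Q$ at both ends. Since $\langle Q[f]\rangle_t=\int f\,d\mu_t$, this proves Eq.~(\ref{main}).

Finally, $f(\xi_*,G_*)=1$ and $f$ is Lipschitz, which gives the general bound on $\sigma(0)$. In the product state, $\xi-\xi_*$ is a centered Gaussian of variance $1/M$ per component. Given $\xi$, the variable $G-G_*$ has mean $-(j-j_*)k_0(j_*)$ and mean square at most $(zn)^2(j-j_*)^2$. A second order Taylor expansion of $f$ gives $\sigma(0)\le C/M$. \hfill$\square$

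\medskip
In the experiment the SMI is identified by two signatures: the cavity is bright, and the momentum spectrum has no sharp peaks. Both are controlled by $\sigma$. Put
\begin{equation*}
\chi=4n+2,\qquad q=\chi zj_+ .
\end{equation*}

\noindent\textbf{Theorem 2.} \emph{Assume} (A), (B), \emph{$q<1$, and $\xi_0\ne0$ on the rectangle. For every normalized orbital $u$, with annihilator $b_u$, and every lattice vector $r\neq0$ of graph length $|r|$,}
\begin{gather}
\langle a^\dagger a\rangle_t+1\ge cM\,[1-\sigma(t)],\label{photons}\\
\langle b_u^\dagger b_u\rangle_t\le\frac{4(n+1)}{1-q}+CM\sigma(t),\label{bragg}\\
\frac1M\sum_i|\langle b_i^\dagger b_{i+r}\rangle_t|\le\frac{(n+1)\,q^{|r|}}{1-q}+C\sqrt{\sigma(t)}.\label{decay}
\end{gather}
For the product state of Theorem 1, $M\sigma(t)\le C(1+\kappa t)$. The condensate fraction then vanishes as $M\to\infty$ along any sequence of times $t=o(M)$. It stays below any prescribed value up to a time proportional to $M$.

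The proof uses an equilibrium estimate, modeled on the Gaussian and mean-field correlation inequalities for ferromagnets \cite{New,Sim}. Its threshold is close to the tip of the mean-field Mott lobe \cite{Fis}.

\medskip
\noindent\textbf{Lemma.} \emph{Let $\mathsf T$ be a symmetric matrix with nonnegative entries, a connected graph and $\chi\|\mathsf T\|<1$. Let $e(\ell)=(\ell-n)^2/2$. The $N_a$-atom ground state of $\sum_ie(n_i)-\sum_{i,l}\mathsf T_{il}b_i^\dagger b_l$ satisfies}
\begin{equation}
\langle b_l^\dagger b_i\rangle\le(n+1)\big[(1-\chi\mathsf T)^{-1}\big]_{il}.\label{lemma}
\end{equation}

Consider first a single site. Take a word $\mathcal S$ of creators and annihilators at imaginary times in $[0,\beta]$, leading from $|n\rangle$ to $|n\rangle$ through occupations $\ell(\theta)$. Its weight is $\omega(\mathcal S)=\alpha(\mathcal S)\exp[-\int e(\ell)\,d\theta]$, where $\alpha\ge0$ is the matrix element of the word. Mark an annihilator $b$ at time $\theta$. Let $\mathcal S_y$ be the word with this $b$ and the creator $y$, at time $\theta_y$, removed. We claim that
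\begin{equation}
\omega(\mathcal S)\le\sum_y\gamma(\theta-\theta_y)\,\omega(\mathcal S_y),\label{wick}
\end{equation}
where $\gamma(\theta)=(n+1)e^{-\theta/2}$ for $\theta>0$ and $\gamma(\theta)=ne^{\theta/2}$ for $\theta<0$. Note that $\int\gamma=\chi$. We may assume $\omega(\mathcal S)>0$.

Suppose $b$ acts on an occupation above $n$. Let $y_0$ be the last earlier step from $n$ to $n+1$. Commuting $b$ back to $y_0$ gives
\begin{equation*}
\alpha(\mathcal S)=(n+1)\,\alpha(\mathcal S_{y_0})+\sum\nolimits'_y\alpha(\mathcal S_y),
\end{equation*}
where the primed sum runs over the creators in between. Each removal lowers $\ell$ by one on an interval where $\ell\ge n+1$. There it lowers $e$ by at least $1/2$, and Eq.~(\ref{wick}) follows.

Otherwise, let $y_0$ be the first later step from $n-1$ to $n$. Commuting $b$ forward to $y_0$ gives
\begin{equation*}
\alpha(\mathcal S)=n\,\alpha(\mathcal S_{y_0})-\sum\nolimits'_y\alpha(\mathcal S_y)\le n\,\alpha(\mathcal S_{y_0}).
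\end{equation*}
The removal of $y_0$ raises $\ell$ by one on an interval where $\ell\le n-1$. This again lowers $e$ by at least $1/2$, which proves the claim.

On the lattice, let $\mathcal G_{il}(\theta,\theta')$ be the normalized time-ordered correlation of $b_i(\theta)$ and $b_l^\dagger(\theta')$, with the Fock state $|n,\dots,n\rangle$ at times $0$ and $\beta$. Its Dyson series in $\mathsf T$ converges, and each term is a nonnegative product of single-site weights. Apply Eq.~(\ref{wick}) to $b_i(\theta)$. The removed creator is either the external one or belongs to a vertex $\mathsf T_{ii'}b_i^\dagger b_{i'}$. In the second case $b_{i'}$ becomes the external annihilator. Hence
\begin{align*}
\mathcal G_{il}(\theta,\theta')\le{}&\delta_{il}\,\gamma(\theta-\theta')\\
&+\int_0^\beta\! d\theta''\,\gamma(\theta-\theta'')\sum_{i'}\mathsf T_{ii'}\,\mathcal G_{i'l}(\theta'',\theta').
\end{align*}
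The suprema over both times are finite and satisfy $\bar{\mathcal G}\le(n+1)\mathbb I+\chi\mathsf T\bar{\mathcal G}$ entrywise. Iteration bounds $\bar{\mathcal G}$ by the right side of Eq.~(\ref{lemma}). Now take $\theta\uparrow\theta'=\beta/2$ and $\beta\to\infty$. By the Perron-Frobenius theorem, this projects on the ground state. \hfill$\square$

\medskip
To prove Theorem 2, we turn the Lemma into an operator inequality. Let $\hat W=\sum W_{il}b_i^\dagger b_l$ be Hermitian. Suppose $|W_{il}|\le\mathsf W_{il}$ for a symmetric matrix $\mathsf W$ of norm at most $\lambda_0=(1-q)/(2\chi)$. Replacing $W$ by $\mathsf W$ cannot raise the lowest eigenvalue of $M\hat G-\hat W$, as one sees by taking absolute values of Fock amplitudes. After the replacement, that eigenvalue is at least $Mg-\sum\mathsf W_{il}\langle b_i^\dagger b_l\rangle$, evaluated in the new ground state. At fixed $N_a$, $M\hat w$ and $\sum_ie(n_i)$ differ by a constant. The Lemma therefore gives, for $0<j\le j_+$,
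\begin{equation}
\hat W\le M\big[\hat G(j)-g(j)\big]+(n+1)\sum_{i,l}\mathsf W_{il}\,\mathsf R_{il},\label{static}
\end{equation}
where $\mathsf R=[1-\chi(j_+\mathsf A+\mathsf W)]^{-1}$ has norm at most $2/(1-q)$.

The atomic state is $\int\varrho_\xi\,d^2\xi$, where $\varrho_\xi$ is the unnormalized state after the heterodyne outcome $\xi$. Let $\Pi_\xi$ project on the eigenvectors of $\hat G(j(\xi))$ with $(\xi,G)\in\mathcal W$. By Eq.~(\ref{control}), the part $\Pi_\xi\varrho_\xi\Pi_\xi$ contributes at most $C\sigma$ in total to $\hat G-g$. The complementary part has total weight at most $\sigma$.

For Eq.~(\ref{bragg}), take $\hat W=\lambda_0b_u^\dagger b_u$ and $\mathsf W_{il}=\lambda_0|u_i||u_l|$. Then Eq.~(\ref{static}) reads
\begin{equation*}
b_u^\dagger b_u\le\frac{2(n+1)}{1-q}+\frac M{\lambda_0}(\hat G-g).
\end{equation*}
Combine this with $b_u^\dagger b_u\le N_a$ and $\varrho\le2\Pi\varrho\Pi+2(1-\Pi)\varrho(1-\Pi)$ to obtain Eq.~(\ref{bragg}).

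For Eq.~(\ref{decay}), take $\hat W=\frac\lambda2\sum_i(e^{i\phi_i}b_i^\dagger b_{i+r}+\text{h.c.})$ with $0<\lambda\le\lambda_0$. Choose the phases so that $\langle\hat W\rangle_t/(\lambda M)$ is the left side of Eq.~(\ref{decay}), and obtain $\mathsf W$ by dropping them. The Neumann series and the resolvent identity give
\begin{equation*}
\mathsf R_{i,i+r}\le\frac{q^{|r|}}{1-q}+\frac{2\chi\lambda}{(1-q)^2}.
\end{equation*}
By the Cauchy-Schwarz inequality, replacing $\varrho$ by $\Pi\varrho\Pi$ changes $\langle\hat W\rangle$ by at most $2\lambda N_a\sqrt\sigma$. The left side of Eq.~(\ref{decay}) thus exceeds the first term on the right by at most $C(\lambda+\sigma/\lambda+\sqrt\sigma)$. Take $\lambda=\lambda_0\sqrt\sigma$, or $\lambda\to0$ if $\sigma=0$.

Equation~(\ref{photons}) follows from $\langle aa^\dagger\rangle_t=\frac M2\int|\xi|^2d\mu_t$, because $|\xi|\ge c$ on a thin enough tube. \hfill$\square$

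\medskip
The hypotheses can be checked without solving the many-body problem. We have $\mathsf A_{ii}=0$ and $(\mathsf A^2)_{ii}=z$, so the Lemma with $\mathsf T=j\mathsf A$ gives
\begin{equation*}
0\le k_0(j)\le k_+\equiv\frac{(n+1)\,q}{1-q}\qquad(0<j\le j_+).
\end{equation*}
Consequently $g$ lies between $G_+=n(n-1)/2$ and $G_-=G_+-j_+k_+$. If (A) holds on this rectangle, then (B) follows by continuity whenever
\begin{equation}
K(j_-,G)<0,\quad K(j_+,G)>k_+\label{criterion}
\end{equation}
for all $G\in[G_-,G_+]$. This criterion involves only $h_0$, $U$, $J$, $n$, $z$ and $\kappa$.

The criterion is met in a deep lattice at any filling and any $\kappa$. Suppose that without tunneling the field has a rest point $\xi_1\ne0$, that is, $Y(\xi_1,G_+)=0$. Suppose that $\mathsf H$ is positive definite there, with $j>0$ and $\nabla j\ne0$. Then $m>0$ and $K=0$ at this point, and the implicit function theorem gives (A) on a small rectangle around it. By Eq.~(\ref{slope}) we have $\partial_jK>0$. We can thus choose the rectangle with $K<0$ on its left side and $K>0$ on its right side. Now multiply $J$ by a factor $s$. This multiplies $j_\pm$ by $s$ and $K$ by $1/s$, while $q$ and $k_+$ are $O(s)$. For all small $s$, Eq.~(\ref{criterion}) holds and both theorems apply.

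For orientation, consider tightly localized atoms with a light shift $\Delta_-$ per photon. Then $\mathsf H$ is approximately $N_a\Delta_--\delta_c$ times the identity. With the parameters of Ref.~\cite{Kli}, this estimate is positive for effective detunings below $-2\pi\times9$~kHz, which includes the ramps performed at $-2\pi\times11$ and $-2\pi\times18$~kHz. Theorem 1 does not use $q<1$ and is local in the field. It therefore also applies in the self-organized superfluid regime, and separately to each branch of a bistable system \cite{Lar} that satisfies (A) and (B).

Several questions remain open. We have proved a lower bound on the lifetime. The heating found in Ref.~\cite{Bez} suggests that its linear scaling is the true one, but we have no matching upper bound, and we have not evaluated $C$. The condition $q<1$ is sufficient for insulation and does not locate the phase boundary. The trap, three-body loss and the ramp through the transition are not treated. Finally, the proof uses that the atoms see the field through the single ratio $J/U$, apart from a scale and an offset of their energy. Higher bands or longer-range tunneling would supply a second independent coupling. Two such couplings can destabilize a lossy cavity system \cite{Chi,Dog}, so an extension to the continuum will need further conditions.

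\end{document}
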